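\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EHM}{\operatorname{EHM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

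\title{Homotopy groups of algebraic varieties\\ as integral Nori motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a pointed variety over a field $k\subset\C$ such that $X(\C)$ is simply connected. We prove that each homotopy group $\pi_n(X(\C))$, torsion included, is canonically an effective Nori motive over $k$, and that its Galois realization is the \'etale homotopy group of Artin and Mazur. Such a structure was previously known after tensoring with $\Q$.

The proof extends Beilinson's description of the truncated group ring of $\pi_1$ to higher homotopy groups. It exhibits $\pi_n(X)$ as an explicit subquotient of the ordinary homology of a power of $X$, relative to an arrangement of partial diagonals. We also treat homotopy fibres of morphisms and varieties with arbitrary fundamental group.
\end{abstract}

\tableofcontents

\section{Introduction}

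Let $k$ be a subfield of $\C$ and $(X,x)$ a pointed variety over $k$. The integral homology of $X(\C)$ carries a mixed Hodge structure, and its profinite completion carries an action of the absolute Galois group $G_k$. Both structures come from Nori's abelian category $\EHM(k)$ of \emph{effective homological motives}. This category is defined over $\Z$ and contains the homology groups of all pairs of $k$-varieties. We study the question of whether it also contains the homotopy groups of $X(\C)$.

For the fundamental group the answer is provided by a theorem of Beilinson (\cite[Proposition 3.4]{DG}; see \cite{Lo} for integer coefficients). A loop $\gamma$ defines a singular simplex
\[
(0\le t_1\le\dots\le t_r\le1)\longmapsto(\gamma(t_1),\dots,\gamma(t_r))\in X^r .
\]
Its boundary lies in the union $D$ of the subvarieties $\{x_1=x\}$, $\{x_i=x_{i+1}\}$ and $\{x_r=x\}$. If $I\subset\Z[\pi_1]$ is the augmentation ideal, this construction gives an isomorphism $I/I^{r+1}\cong H_r(X^r,D)$, so $I/I^{r+1}$ is a motive. Cushman \cite{Cu} studied this structure in Nori's category.

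Suppose now that $X(\C)$ is simply connected and $n\ge2$. Morgan \cite{Mo} and Hain \cite{Ha} constructed a mixed Hodge structure on $\pi_n(X)\otimes\Q$. Artin and Mazur \cite{AM} constructed a Galois action on $\pi_n(X)\otimes\hat\Z$. Following ideas of Cushman and Wojtkowiak \cite{Wo}, Gartz \cite{Ga} proved that $\pi_n(X)\otimes\Q$ is a rational Nori motive. Iwanari \cite{Iw} obtained an action of the motivic Galois group on the rational homotopy type.

These motivic constructions use characteristic zero to locate $\pi_n(X)\otimes\Q$ inside a linear invariant, such as the homology of the loop space. They discard the torsion, which for $X=\mathbb P^1$ is all of $\pi_n(X)$ once $n\ge4$. Integral algebraic models of homotopy types exist \cite{Ho}, but they recover $\pi_n$ from a space of algebra maps, which is not a construction in an abelian category. To our knowledge, it has remained open whether $\pi_n(X)$ itself is a motive. We prove that it is.

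The construction is explicit. Let $X^{\binom rn}$ be the product of copies of $X$ indexed by the subsets $T\subset\{1,\dots,r\}$ with $n$ elements. Let $D$ be the union of the following subvarieties $D_0,\dots,D_r$.
\begin{itemize}
\item On $D_0$ we have $x_T=x$ whenever $1\in T$. On $D_r$ we have $x_T=x$ whenever $r\in T$.
\item On $D_i$, for $0<i<r$, we have $x_T=x$ whenever $\{i,i+1\}\subset T$, and $x_T$ is unchanged by exchanging $i$ and $i+1$.
\end{itemize}
Put $P_r(X)=H_r(X^{\binom rn},D)$. Evaluating a map $\alpha:(\Delta^n,\partial\Delta^n)\to(X,x)$ on the grid spanned by $t_1\le\dots\le t_r$ gives a relative cycle
\[
(t_1,\dots,t_r)\longmapsto\big(\alpha(t_{i_1},\dots,t_{i_n})\big)_{i_1<\dots<i_n}.
\]
We obtain a function $\theta_r:\pi_n(X)\to P_r(X)$. For $r=n$ it is the Hurewicz map. For larger $r$ it is in general not additive. A homomorphism between motives will be called \emph{motivic} if it is a morphism in $\EHM(k)$.

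\begin{theorem}\label{main}
Let $(X,x)$ be a pointed variety over $k$ such that $X(\C)$ is simply connected, or more generally connected and nilpotent. Let $n\ge2$. There is a unique structure of effective Nori motive on $\pi_n(X)$ such that, for some $s$, there is a motivic homomorphism $\rho:P_s(X)\to\pi_n(X)$ with $\rho\circ\theta_s=\id$. It has the following properties.
\begin{enumerate}
\item Pointed morphisms of varieties induce motivic maps on $\pi_n$, and the Hurewicz map $\pi_n(X)\to H_n(X)$ is motivic.
\item The resulting action of $G_k$ on $\pi_n(X)\otimes\hat\Z$ is its action on the \'etale homotopy group $\pi_n^{\et}(X_{\bar k},x)$.
\item If $X(\C)$ is simply connected, the Hurewicz map $\pi_n(X)\to H_{n-1}(\Omega X)$ is motivic.
\end{enumerate}
\end{theorem}

No smoothness or properness is assumed. The map in (3) is rationally injective \cite{MM}. Thus, after tensoring with $\Q$, we recover the description of $\pi_n$ as a subobject of loop homology that underlies \cite{Wo,Ga}.

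Theorem \ref{main} rests on a purely topological statement. The groups $P_r(X)$ form a tower, whose transition maps are boundary maps. In Section \ref{s:stable} we define a quotient $\Pi_r(X)$ of $P_r(X)$, as the cokernel of a map from another relative homology group of the same kind.

\begin{theorem}\label{top}
Let $X$ be a pointed polyhedron which is nilpotent of finite type, and let $n\ge2$. For $r$ large, and $s$ large in terms of $r$, the map $\theta_r$ induces an isomorphism
\[
\pi_n(X)\cong\im\big(\Pi_s(X)\to\Pi_r(X)\big).
\]
\end{theorem}

The closest topological results are due to Podkorytov, who studied homotopy invariants that depend linearly on a Cartesian power of a map. For simply connected targets of finite type, he showed that the class of a spheroid in $\pi_n\otimes\Z[\frac12]$ is such an invariant \cite{P1}. He also showed that such invariants with values in the fields $\F_p$ separate homotopy classes of maps to nilpotent spaces of finite type \cite{P2}. These results correspond to the injectivity in Theorem \ref{top}. To obtain a motive one must also identify the image, using only algebraic maps between powers of $X$.

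In Section \ref{s:applications} we show that the long exact homotopy sequence of a morphism of simply connected varieties is motivic. For an arbitrary connected variety, we show that the higher homotopy groups of its nilpotent completion tower are pro-motives.

\subsection{Overview of the proof}

The spaces $X^{\binom rn}$ are the terms of the classical cosimplicial model \cite{An} of $\Omega^nX$, associated with the simplicial sphere $S^n=\Delta[n]/\partial\Delta[n]$. In Section \ref{s:cosimplicial} we identify $P_r(X)$ with $H_0$ of the $r$-th partial totalization of its chains, and we check that the tower lives in $\EHM(k)$.

Since $X$ is not assumed to be $n$-connected, this tower need not converge to the homology of $\Omega^nX$. Section \ref{s:cochains} determines what it computes in degree zero. With finite coefficients its dual consists of functions on $\pi_n(X)$. With rational coefficients its dual is the degree zero part of a free graded commutative algebra. This algebra has additional generators, coming from the other homotopy groups of $X$, and they contribute to degree zero through products.

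Passing to the quotient $\Pi_r$ has the same effect in both cases: the dual becomes the group of homomorphisms out of $\pi_n(X)$. An elementary lemma on towers then gives Theorem \ref{top} over $\Z$ (Section \ref{s:stable}). In Section \ref{s:motive} we prove a criterion for a homomorphism out of $\pi_n(X)$ to be motivic, and we carry out the comparisons with \'etale homotopy and with loop homology.

\subsection{Conventions and notations}

\begin{itemize}
\item A variety is a reduced separated $k$-scheme of finite type, and base points are $k$-rational. Topological invariants of a variety are those of its complex points. We write $\bar k$ for the algebraic closure of $k$ in $\C$.
\item A space is \emph{nilpotent of finite type} if it is connected and nilpotent, with finitely generated homotopy groups. It is \emph{$p$-finite} if it has finitely many components and finitely many nonzero homotopy groups, all of them finite $p$-groups.
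\item Chains have integer coefficients. Limits and colimits of complexes and of $E_\infty$-algebras are homotopy limits and colimits.
\item A tower is \emph{pro-zero} if each term receives the zero map from some later term. A map of towers is a \emph{pro-isomorphism} if its kernel and cokernel are pro-zero. A homomorphism defined on one term of a tower is also regarded as defined on all later terms.
\item The integer $n\ge2$ is fixed throughout.
\end{itemize}

\section{About motives and towers}

\subsection{Nori motives}

We need only the following properties of Nori's construction; see \cite[\S3.1]{ABV} and \cite{Le}, or \cite{HM} for the cohomological variant.

\begin{theorem}[Nori]\label{nori}
There is an abelian category $\EHM(k)$, with a faithful exact functor to finitely generated abelian groups, having the following properties.
\begin{enumerate}
\item For each variety $Y$ and closed subvariety $Y'$, the group $H_i(Y,Y')$ underlies an object. Maps induced by morphisms of pairs, and boundary maps of triples, are motivic.
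\item For each object $M$ there is a continuous action of $G_k$ on $M\otimes\hat\Z$, natural in $M$. The universal coefficient surjections
\[
H^i_{\et}(Y_{\bar k},Y'_{\bar k};\Z/m)\to\Hom(H_i(Y,Y'),\Z/m)
\]
are equivariant.
\end{enumerate}
\end{theorem}

Kernels, images and cokernels of motivic maps are motives. In particular the torsion subgroup $M_{\rm tors}$ of a motive is a submotive. A homomorphism $\varphi$ between motives is motivic as soon as $i\varphi$ is motivic for a motivic injection $i$, or $\varphi q$ is motivic for a motivic surjection $q$. We identify two motive structures on a group if the identity map between them is motivic.

\begin{lemma}\label{glue}
Let $\varphi:M'\to M$ be a group homomorphism between motives, and let $m\ge1$ annihilate $M_{\rm tors}$. Suppose that $M'\to M/mM$ is motivic, and that $M'\to M/M_{\rm tors}$ is motivic on a submotive of finite index. Then $\varphi$ is motivic.
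\end{lemma}

\begin{proof}
Write $\bar\varphi:M'\to M/M_{\rm tors}$. If the submotive contains $NM'$, with $N\geq 1$, then $N\bar\varphi$ is motivic. Multiplication by $N$ is injective on $M/M_{\rm tors}$, so $\bar\varphi$ is motivic. We conclude because the motivic map $M\to M/M_{\rm tors}\oplus M/mM$ is injective.
\end{proof}

\subsection{Towers of abelian groups}

\begin{lemma}\label{tower}
Let $\pi$ be a finitely generated abelian group, $\{\Pi_r\}$ a tower of finitely generated abelian groups, and $u_r:\pi\to\Pi_r$ compatible homomorphisms. Suppose that
\[
\colim_r\Hom(\Pi_r,\Lambda)\to\Hom(\pi,\Lambda)
\]
is bijective for $\Lambda=\Q$ and for all finite abelian groups $\Lambda$. Then $u_r$ is injective for large $r$, and for each $r$ we have $u_r(\pi)=\im(\Pi_s\to\Pi_r)$ for large $s$.
\end{lemma}

\begin{proof}
Let $m$ annihilate the torsion of $\pi$. By surjectivity for $\Lambda=\Q$, the kernel of $u_r$ is torsion for large $r$. By surjectivity for $\Lambda=\pi/m\pi$, it is contained in $m\pi$ for large $r$. It is therefore eventually zero.

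Put $C_r=\coker u_r$. Injectivity says that $\colim_r\Hom(C_r,\Lambda)=0$. Fix $r$. Taking $\Lambda=\Q$, we find $t$ such that the image $\Phi$ of $C_t\to C_r$ is finite. Taking $\Lambda=\Phi$, we find $s$ such that $C_s\to C_t\to\Phi$ vanishes. Hence $C_s\to C_r$ is zero.
\end{proof}

\section{Cosimplicial varieties}\label{s:cosimplicial}

\subsection{The homology tower}

Let $Z$ be a pointed cosimplicial space and $Z'\subset Z$ a pointed cosimplicial subspace. We write $\Tot_r$ for the homotopy limit over $\Delta_{\le r}$ and set
\[
h^r_j(Z,Z')=H_j\big(\Tot_rC_*(Z^\bullet,Z'^\bullet)\big),\qquad h^r_j(Z)=h^r_j(Z,*).
\]
The evaluation maps $\Tot Z\times\Delta^q\to Z^q$ induce maps
\begin{equation}\label{eval}
H_j(\Tot Z,\Tot Z')\to h_j^r(Z,Z'),
\end{equation}
compatible with change of $r$ and with boundary maps. For $z\in\Tot Z$ we let $\theta_r(z)\in h_0^r(Z)$ be the image of the class of $z$. Let $\partial Z^r\subset Z^r$ be the union of the images of the cofaces.

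\begin{lemma}\label{pairs}
Let $Z$ be a pointed cosimplicial variety such that $Z^0$ is a point, and let $Z'$ be a closed pointed cosimplicial subvariety. For $r\ge1$ there are natural isomorphisms
\[
h^r_j(Z,Z')\cong H_{j+r}(Z^r,\partial Z^r\cup Z'^r).
\]
Under these isomorphisms the transition maps $h^r_j\to h_j^{r-1}$ and the boundary maps $h^r_{j+1}(Z,Z')\to h^r_j(Z')$ are motivic. Moreover $\theta_r(z)$ is the class of the singular simplex $z^r:\Delta^r\to Z^r$.
\end{lemma}

\begin{proof}
Regard a nonempty subset $S\subset[r]$ as an object of $\Delta$, and put $Z^\emptyset=Z'^\emptyset=*$. By \cite[Lemma 1.2.4.17]{HA}, $\Tot_r$ is the limit of the cube $S\mapsto C_*(Z^S,Z'^S)$ with its initial vertex removed. The initial vertex is zero, so this limit is the total cofibre of the cube, shifted by $-r$.

Each map $Z^S\to Z^r$ has a retraction preserving $Z'$. It is therefore a closed embedding, and $Z^S\cap Z'^r=Z'^S$. The cosimplicial identities give $Z^S\cap Z^T=Z^{S\cap T}$; for disjoint $S$ and $T$ this uses that $Z^0$ is a point. These subvarieties can be triangulated simultaneously. By Mayer--Vietoris, the total cofibre is $C_*(Z^r,\partial Z^r\cup Z'^r)$.

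The same argument for $\Delta^\bullet$, with $\Delta^\emptyset=\emptyset$, identifies $H_0(\Tot_rC_*(\Delta^\bullet))=\Z$ with $H_r(\Delta^r,\partial\Delta^r)$. We fix signs so that $1$ corresponds to the fundamental class. Naturality gives the formula for $\theta_r$.

The transition map is restriction to the face $S\subset[r-1]$ of the cube. Let $E\subset Z^r$ be the union of $Z'^r$ and the images of the cofaces $\delta^0,\dots,\delta^{r-1}$. Up to sign, the transition map is the boundary map of the triple $(Z^r,\partial Z^r\cup Z'^r,E)$, followed by the inverse of the excision isomorphism
\[
\delta^r_*:H_*(Z^{r-1},\partial Z^{r-1}\cup Z'^{r-1})\to H_*(\partial Z^r\cup Z'^r,E).
\]
It is therefore motivic. Likewise, $h^r_{j+1}(Z,Z')\to h^r_j(Z')$ is up to sign the boundary map of the triple $(Z^r,\partial Z^r\cup Z'^r,\partial Z^r)$, followed by the inverse of an excision isomorphism.
\end{proof}

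For an abelian group $\Lambda$, let $A(Z;\Lambda)$ be the geometric realization of the simplicial complex of cochains $C^*(Z^\bullet;\Lambda)$. Its reduced version is the colimit over $r$ of the $\Lambda$-duals of $\Tot_r\tilde C_*(Z^\bullet)$. The universal coefficient theorem therefore gives a surjection
\begin{equation}\label{uct}
\tilde H^0(A(Z;\Lambda))\twoheadrightarrow\colim_r\Hom(h_0^r(Z),\Lambda),
\end{equation}
which is bijective for $\Lambda=\Q$.

\subsection{Models and their powers}

Theorems \ref{main} and \ref{top} only involve constant cosimplicial spaces. The following slightly more general setting will allow us to treat homotopy fibres.

\begin{definition}
Let $F$ be a pointed space which is nilpotent of finite type. A \emph{model} of $F$ is a pointed cosimplicial space $Z$, whose terms have finitely generated homology groups, together with a pointed map $F\to\Tot Z$ such that $A(Z;\Lambda)\to C^*(F;\Lambda)$ is an equivalence for $\Lambda=\Q$ and every $\Lambda=\F_p$. It is \emph{algebraic} if $Z$ is a pointed cosimplicial variety.
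\end{definition}

The constant cosimplicial space $F$ is a model of $F$. For a finite pointed simplicial set $K$, define a cosimplicial space $Z^K$ by
\[
(Z^K)^q=\Map_*(K_q,Z^q).
\]
It is contravariant in $K$, and the groups $h^r_j(Z^K)$ are finitely generated. A pointed map $\alpha:|K|\to F$ gives a point of $\Tot Z^K$. We thus get functions
\[
\theta_r:[K,F]\to h_0^r(Z^K)
\]
on pointed homotopy classes. If $Z$ is algebraic and $K$ has a single vertex, Lemma \ref{pairs} shows that $\{h^r_j(Z^K)\}_r$ is a tower of motives, naturally in $K$ and $Z$.

\begin{example}\label{sphere}
The $r$-simplices of $S^n$ other than the base point are the monotone surjections $[r]\to[n]$. Recording their jumps identifies them with the $n$-element subsets of $\{1,\dots,r\}$. For a constant model $X$ we get $(X^{S^n})^r=X^{\binom rn}$, and the image of the $i$-th coface is $D_i$. Hence $h_0^r(X^{S^n})=P_r(X)$, and $\theta_r$ is the function defined in the introduction. The proof of Lemma \ref{pairs} gives this identification for polyhedra as well as for varieties.
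\end{example}

For a field $\Lambda$, augmented $E_\infty$-$\Lambda$-algebras are tensored over pointed spaces. We write $K\odot R$ for this tensor. The functor $\odot$ preserves colimits in each variable, and $S^0\odot R=R$.

\begin{lemma}\label{tensor}
Let $Z$ be a model of $F$. The natural map $A(Z^K;\Lambda)\to A(F^K;\Lambda)$ is an equivalence if $\Lambda$ is $\Q$ or a finite abelian group. For $\Lambda=\Q$ or $\F_p$, both sides are equivalent to $K\odot C^*(F;\Lambda)$.
\end{lemma}

\begin{proof}
Both sides turn short exact sequences of coefficients into cofibre sequences, so we may assume that $\Lambda$ is $\Q$ or $\F_p$. Geometric realizations of algebras are computed on underlying complexes and commute with tensor products. By the K\"unneth theorem, for a finite pointed set $T$ we get
\[
A(Z^T;\Lambda)\simeq T\odot A(Z;\Lambda)\simeq T\odot C^*(F;\Lambda).
\]
Now take $T=K_q$ and realize in $q$. The realization of a bisimplicial object agrees with that of its diagonal, so $A(Z^K;\Lambda)\simeq K\odot C^*(F;\Lambda)$. The same holds for the constant model.
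\end{proof}

Under these identifications, pairing with $\theta_r(\alpha)$ is the composite of the natural map $A(F^K;\Lambda)\to C^*(\Map_*(|K|,F);\Lambda)$ with evaluation at $\alpha$.

\section{The cochains of the powers}\label{s:cochains}

In this section and the next, $Z$ is a model of $F$. We write $\pi=\pi_n(F)$ and $P_r=h_0^r(Z^{S^n})$.

\subsection{Finite coefficients}

We use two known results.
\begin{enumerate}
\item[(A)] The functor $C^*(-;\F_p)$ takes homotopy pullback squares of $p$-finite spaces to pushout squares of $E_\infty$-algebras. This is Dwyer's convergence theorem \cite{Dw}, in the form given in \cite[\S1.1]{DAG}.
\item[(B)] The space $F$ maps to a tower of pointed $p$-finite spaces $F_j$ such that $\colim_jH^*(F_j;\F_p)\cong H^*(F;\F_p)$ and $\pi\otimes\Z_p\cong\lim_j\pi_n(F_j)$ as profinite groups. One can take Postnikov sections of the stages of the Bousfield--Kan tower \cite[III.6, VI.5]{BK}.
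\end{enumerate}
The argument below is a standard one in $p$-adic homotopy theory; compare \cite{Sh,Ma,DAG}.

\begin{proposition}\label{finite}
Suppose that $|K|$ is homotopy equivalent to a finite wedge of $n$-spheres, and let $\Lambda$ be a finite abelian group. Then the map
\[
\theta^*:\colim_r\Hom(h_0^r(Z^K),\Lambda)\to\{\text{functions }[K,F]\to\Lambda\}
\]
is injective, and its image contains all homomorphisms.
\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is a $p$-group. We claim that both maps in
\[
A(F^K;\Lambda)\longleftarrow\colim_jA(F_j^K;\Lambda)\longrightarrow\colim_jC^*(\Map_*(|K|,F_j);\Lambda)
\]
are equivalences. By exactness in $\Lambda$, it is enough to treat $\Lambda=\F_p$. The left map is then an equivalence by (B), because $K\odot-$ preserves filtered colimits. For the right map, consider
\[
L\odot C^*(F_j;\F_p)\to C^*(\Map_*(L,F_j);\F_p)
\]
as a transformation of functors of a finite pointed space $L$. It is an equivalence for $L=*$ and $L=S^0$. The spaces $\Map_*(L,F_j)$ are $p$-finite, so both sides preserve pushouts by (A). It is therefore an equivalence for all $L$, which proves the claim.

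By the claim, Lemma \ref{tensor} and (B), the group $\tilde H^0(A(Z^K;\Lambda))$ consists of the locally constant functions $[K,F]\otimes\Z_p\to\Lambda$ vanishing at $0$. Restriction to the dense image of $[K,F]$ is injective, and every homomorphism $[K,F]\to\Lambda$ is such a restriction. This restriction map is the surjection \eqref{uct} followed by $\theta^*$. The proposition follows.
\end{proof}

\subsection{Rational coefficients}

Put $R=C^*(F;\Q)$ and $H=H^*(S^n\odot R)$, and let $I\subset H$ be the augmentation ideal. By Lemma \ref{tensor} and \eqref{uct},
\begin{equation}\label{dual}
\colim_r\Hom(P_r,\Q)=I^0,
\end{equation}
the part of $I$ in degree zero. The pinch map of the sphere makes $H$ a graded Hopf algebra. Each $\alpha\in\pi$ gives a homomorphism of graded algebras $H\to\Q$, which on $I^0$ is the pairing with $\theta(\alpha)$.

We use Sullivan's theorem \cite[\S11]{BG} in the following form: the canonical map from $F$ to the space of algebra maps $R\to\Q$ induces an isomorphism $\pi\otimes\Q\cong\pi_n\Map(R,\Q)$.

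\begin{proposition}\label{rational}
Let $U\subset H$ be the graded subspace of primitive elements.
\begin{enumerate}
\item $H$ is the free graded commutative algebra on $U$.
\item Pairing with $\theta$ gives an isomorphism $U^0\cong\Hom(\pi,\Q)$.
\item An element of $I^0$ which pairs to zero with all of $\theta(\pi)$ is decomposable, that is, it lies in $I\cdot I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L$ be the cotangent complex of $R$ at its augmentation. Thus augmented algebra maps from $R$ to a trivial square-zero extension $\Q\oplus V$ correspond to maps of complexes $L\to V$. The algebra $C^*(S^1;\Q)$ is itself a trivial square-zero extension. Consequently, for an augmented algebra $R'$ with augmentation ideal $I'$, the pointed cotensor of $R'$ with $S^1$ is naturally $\Q\oplus I'[-1]$. By adjunction $S^1\odot R\simeq\Sym(L[1])$, and so
\[
S^n\odot R\simeq S^{n-1}\odot\Sym(L[1])\simeq\Sym(L[n]).
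\]
Since $n\ge2$, the pinch map can be performed on the factor $S^{n-1}$, where it induces the diagonal of $L[n]$. Hence $H$ is free on the primitive elements $H^*(L[n])$. In characteristic zero there are no other primitives. This proves (1).

Sullivan's theorem now gives
\[
\pi\otimes\Q\cong\pi_0\Map(S^n\odot R,\Q)\cong\pi_0\Map(L[n],\Q)\cong\Hom(U^0,\Q),
\]
where $\alpha$ is sent to evaluation at $\alpha$. This map is additive because $U$ is primitive. This proves (2).

Evaluation at $\alpha$ kills $U^i$ for $i\ne0$. So the function on $\pi$ defined by $y\in I^0$ is the polynomial function given by the projection of $y$ to $\Sym(U^0)$. If it vanishes on $\pi$, whose image is a lattice in $\pi\otimes\Q$, this polynomial is zero. In particular the component of $y$ in $U^0$ is zero, which proves (3).
\end{proof}

\section{The homotopy group as a stable image}\label{s:stable}

Let $W$ be the quotient of $\Delta[n+1]$ obtained by collapsing the $(n-1)$-skeleton and the facets of index at least $3$ to a point. The three remaining facets define maps $d_0,d_1,d_2:S^n\to W$. The map $(d_0,d_2):S^n\vee S^n\to W$ is a weak equivalence, since it is a pushout of the horn inclusion $\Lambda^{n+1}_1\subset\Delta[n+1]$. By the homotopy addition theorem, $d_1$ is homotopic to the sum of $d_0$ and $d_2$. In other words, $d_1$ is a simplicial representative of the pinch map.

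\begin{definition}
We set
\[
\Pi_r=\coker\big(d_0^*-d_1^*+d_2^*:h_0^r(Z^W)\to h_0^r(Z^{S^n})=P_r\big).
\]
For the constant model of a space $X$ we write $\Pi_r(X)$.
\end{definition}

For $\alpha,\beta\in\pi$ there is a class in $[W,F]$ whose restrictions along $d_0,d_1,d_2$ are $\alpha,\alpha+\beta,\beta$. Hence $\theta_r$ induces a homomorphism $u_r:\pi\to\Pi_r$.

\begin{theorem}\label{stable}
For $r$ large, and $s$ large in terms of $r$, the homomorphism $u_r$ is an isomorphism from $\pi$ onto the image of $\Pi_s\to\Pi_r$.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{tower}. Filtered colimits are exact, so $\colim_r\Hom(\Pi_r,\Lambda)$ is the kernel of
\[
d_0-d_1+d_2:\colim_r\Hom(P_r,\Lambda)\to\colim_r\Hom(h_0^r(Z^W),\Lambda).
\]

Suppose that $\Lambda$ is finite. By Proposition \ref{finite}, the source and target embed in the groups of functions on $\pi$ and on $\pi\times\pi$. The map sends a function $\lambda$ to
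\[
(\alpha,\beta)\mapsto\lambda(\alpha)-\lambda(\alpha+\beta)+\lambda(\beta).
\]
Its kernel consists of the homomorphisms that lie in the source. By the same proposition, this is all of $\Hom(\pi,\Lambda)$.

Suppose that $\Lambda=\Q$. Identify $H^*(W\odot R)$ with $H\otimes H$ by means of $(d_0,d_2)$. The map then sends $y\in I^0$ to $y\otimes1-\nabla y+1\otimes y$, where $\nabla$ is the coproduct. Its kernel is $U^0$, which is $\Hom(\pi,\Q)$ by Proposition \ref{rational}.
\end{proof}

\section{The motive $\pi_n$}\label{s:motive}

\subsection{Construction and universal property}

Assume now that the model $Z$ is algebraic. The simplicial sets $S^n$ and $W$ have a single vertex, so $\{P_r\}$ and $\{\Pi_r\}$ are towers of motives. Choose $r$ and $s$ as in Theorem \ref{stable}. We give $\pi$ the structure of the motive $\im(\Pi_s\to\Pi_r)$. The composite
\[
\rho:P_s\to\Pi_s\to\pi
\]
is motivic and satisfies $\rho\theta_s=\id$. The next result shows, among other things, that the choices do not matter.

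\begin{proposition}\label{universal}
Let $M$ be a motive and $g:P_t\to M$ a motivic map. If the function $\varphi=g\theta_t:\pi\to M$ is additive, then it is motivic.
\end{proposition}

The subgroup of $P_t$ spanned by $\theta_t(\pi)$ may have infinite index, so $g$ need not factor through $\rho$. To handle this we introduce a submotive of $P_t$. Let $c,c_1,c_2:S^n\vee S^n\to S^n$ be the fold map and the two collapse maps, and put
\[
J_t=\ker\big(c^*-c_1^*-c_2^*:P_t\to h_0^t(Z^{S^n\vee S^n})\big).
\]

\begin{lemma}\label{J}
An element of $I^0=\colim_t\Hom(P_t,\Q)$ vanishes on $J_t$ for large $t$ if and only if it is decomposable. For all $t\ge s$, the subgroup $\rho(J_t)$ has finite index in $\pi$.
\end{lemma}

\begin{proof}
An element vanishes on $J_t$ for large $t$ exactly when it lies in the image of the dual of $c^*-c_1^*-c_2^*$. The maps $c,c_1,c_2$ induce the multiplication $H\otimes H\to H$ and the two maps given by the augmentation. Hence this dual kills $I\otimes1$ and $1\otimes I$, and is the multiplication on $I\otimes I$. This proves the first statement.

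Let $\lambda:\pi\to\Q$ be a homomorphism vanishing on $\rho(J_t)$. Then $\lambda\rho\in I^0$ is decomposable. It is also primitive, because it factors through $\Pi_s$. By Proposition \ref{rational}(1) it is zero in $I^0$. Thus $\lambda=\lambda\rho\theta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{universal}]
We may increase $t$ freely, so assume $t\ge s$. The group homomorphism $e=g-\varphi\rho:P_t\to M$ vanishes on $\theta_t(\pi)$. Let $m$ annihilate $M_{\rm tors}$.

Apply Proposition \ref{finite} with $\Lambda=M/mM$. After increasing $t$, the map $e$ is zero modulo $m$. Thus $\varphi\rho$ is motivic modulo $m$. Since $\rho$ is a motivic surjection, $\pi\to M/mM$ is motivic.

For each $\lambda:M\to\Q$, the element $\lambda e\in I^0$ is decomposable by Proposition \ref{rational}(3). Apply Lemma \ref{J} to a basis of such $\lambda$. After increasing $t$ again, we have $e(J_t)\subset M_{\rm tors}$. Thus $\varphi\rho$ and $g$ define the same map $J_t\to M/M_{\rm tors}$. It follows that $\pi\to M/M_{\rm tors}$ is motivic on the submotive $\rho(J_t)$, which has finite index. Lemma \ref{glue} concludes the proof.
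\end{proof}

\begin{corollary}\label{unique}
The motive structure on $\pi$ is the only one for which some $\theta_t$ has a motivic left inverse. A map of algebraic models $Z\to Z'$, compatible with a pointed map $f:F\to F'$, makes $f_*:\pi_n(F)\to\pi_n(F')$ motivic.
\end{corollary}

\begin{proof}
Given another such structure, apply Proposition \ref{universal} to the left inverse. The identity of $\pi$ is then motivic. For the second statement, apply the proposition to the composite $P_t\to P'_t\to\pi_n(F')$, with $t$ large.
\end{proof}

\subsection{Comparison with \'etale homotopy}

Let $X$ be a pointed variety whose complex points are nilpotent of finite type. We use the constant model.

For a variety $Y$, let $\hat Y$ be the profinite \'etale homotopy type of $Y_{\bar k}$, regarded as an object of the $\infty$-category of profinite spaces. We recall three facts \cite[\S12]{AM}, \cite{Ca,BGH}. It is functorial in the scheme $Y_{\bar k}$, so every $\sigma\in G_k$ acts on it. Its continuous cochains with finite coefficients are the \'etale cochains of $Y_{\bar k}$. It is the profinite completion of $Y(\C)$, compatibly with the comparison theorem for cohomology.

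For nilpotent spaces of finite type, profinite completion completes each homotopy group \cite[Theorem 3.1]{Su}. It therefore commutes with finite products of such spaces, and $\pi_n^{\et}(X_{\bar k},x):=\pi_n(\hat X)$ is $\pi\otimes\hat\Z$.

\begin{proposition}\label{etale}
The action of $G_k$ on $\pi\otimes\hat\Z$ given by the motive structure agrees with its action on $\pi_n(\hat X)$.
\end{proposition}

\begin{proof}
Fix $\sigma\in G_k$ and $\Lambda=\Z/m$. Apply $Y\mapsto\hat Y$ to the cosimplicial variety $X^{S^n}$. The product comparison maps identify the result with $\hat X^{S^n}$, compatibly with $\sigma$. The limit of this cosimplicial profinite space is $\Omega^n\hat X$. Taking continuous cochains, we get a map
\[
\big|\tilde C^*_{\et}\big((X_{\bar k}^{S^n})^\bullet;\Lambda\big)\big|\to\tilde C^*(\Omega^n\hat X;\Lambda)
\]
which commutes with $\sigma$. Restrict it to the $s$-skeleton of the source and take $H^0$. The argument of Lemma \ref{pairs} applies to \'etale cochains, by Mayer--Vietoris for closed covers. We obtain an equivariant map
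\[
\operatorname{ev}:H^s_{\et}\big(X_{\bar k}^{\binom sn},D_{\bar k};\Lambda\big)\to\{\text{continuous functions }\pi_n(\hat X)\to\Lambda\}.
\]
By naturality of the comparison with complex points, $\operatorname{ev}(y)$ takes the value $\langle y,\theta_s(\alpha)\rangle$ at $\alpha\in\pi$. As $\pi$ is dense in $\pi_n(\hat X)$, this determines $\operatorname{ev}(y)$.

Let $\lambda:\pi\to\Lambda$ be a homomorphism, extended continuously to $\pi\otimes\hat\Z$. Lift $\lambda\rho\in\Hom(P_s,\Lambda)$ to a cohomology class $y$. Then $\operatorname{ev}(y)=\lambda$. Write $\sigma_{\rm mot}$ and $\sigma_{\et}$ for the two actions. Since $\rho$ is motivic, Theorem \ref{nori}(2) shows that $\sigma y$ lifts $(\sigma_{\rm mot}\lambda)\rho$. Therefore
\[
\sigma_{\rm mot}\lambda=\operatorname{ev}(\sigma y)=\sigma_{\et}\operatorname{ev}(y)=\sigma_{\et}\lambda .
\]
As $m$ varies, the characters $\lambda$ separate the points of $\pi\otimes\hat\Z$. Hence the two actions agree.
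\end{proof}

\subsection{Comparison with loop homology}

Let $X$ be a simply connected pointed variety. The cosimplicial variety $X^{S^1}$ is the geometric cobar construction. By the Eilenberg--Moore theorem \cite{Re}, the map \eqref{eval} is an isomorphism $H_{n-1}(\Omega X)\cong h^r_{n-1}(X^{S^1})$ for large $r$. This defines the usual motive structure on loop homology.

\begin{proposition}\label{loop}
The Hurewicz map $\pi_n(X)=\pi_{n-1}(\Omega X)\to H_{n-1}(\Omega X)$ is motivic.
\end{proposition}

\begin{proof}
For $m\ge1$, let $B=\Delta[m+1]/\Lambda^{m+1}_0$. It has one vertex and contains $S^m$, with quotient $S^{m+1}$. Thus $X^{S^{m+1}}\subset X^B$ is the fibre of $X^B\to X^{S^m}$ over the base point. Lemma \ref{pairs} gives maps of towers of motives
\begin{equation}\label{susp}
h_i^r(X^{S^{m+1}})\xleftarrow{\ \partial\ }h^r_{i+1}(X^B,X^{S^{m+1}})\longrightarrow h^r_{i+1}(X^{S^m}).
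\end{equation}
The contraction of $\Delta[m+1]$ to its vertex $0$ induces a pointed simplicial contraction of $B$. It gives a nullhomotopy of the map from $\Tot_{r+1}$ to $\Tot_r$ of the reduced chains on $X^B$. So the towers $h^r_*(X^B)$ are pro-zero, and $\partial$ is a pro-isomorphism.

The totalizations of $X^{S^{m+1}}\to X^B\to X^{S^m}$ form the path fibration of $\Omega^mX$. Under \eqref{eval}, the zigzag \eqref{susp} therefore corresponds to the homology suspension $\tilde H_i(\Omega^{m+1}X)\to\tilde H_{i+1}(\Omega^mX)$. The latter commutes with Hurewicz maps up to sign.

Compose these zigzags for $m=n-1,\dots,1$, starting with $i=0$. For large $t$ we obtain a motivic map $g:P_t(X)\to H_{n-1}(\Omega X)$ such that $g\theta_t$ is the Hurewicz map, up to sign. Now apply Proposition \ref{universal}.
\end{proof}

\section{The main result}

We can now deduce the two statements of the introduction.

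\begin{proof}[Proof of Theorem \ref{top}]
This is Theorem \ref{stable} for the constant model, together with Example \ref{sphere}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The space $X(\C)$ has the homotopy type of a finite complex. Being nilpotent, it has finitely generated homotopy groups. So the constant cosimplicial variety $X$ is an algebraic model of it. Section \ref{s:motive} provides the motive structure and the map $\rho$, and Corollary \ref{unique} gives uniqueness and functoriality.

For $r=n$ we have $P_n(X)=H_n(X,x)$, and $\theta_n$ is the Hurewicz map. It is motivic by Proposition \ref{universal}, applied with $g=\id$. This proves (1). Statements (2) and (3) are Propositions \ref{etale} and \ref{loop}.
\end{proof}

\begin{example}
Take $X=\mathbb P^1$ over $\Q$ and $n\ge3$. An element $\sigma\in G_\Q$ acts on $\hat X$ with degree the cyclotomic character $\chi(\sigma)$. A self-map of degree $d$ of the $2$-sphere acts on $\pi_n$ by $d^2$, as one sees by lifting along the Hopf map to the group $S^3$. So the motive $\pi_n(\mathbb P^1)$ has Galois action $\chi^2$. For instance $\pi_{10}(\mathbb P^1)\cong\Z/15$ vanishes rationally, and its $5$-primary part is the nontrivial Galois module $\mu_5^{\otimes2}$.
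\end{example}

\section{Applications and further prospects}\label{s:applications}

\subsection{The homotopy sequence of a morphism}

The homotopy fibre of a morphism of varieties is not given as a variety, but it has an algebraic model.

\begin{proposition}
Let $f:X\to Y$ be a pointed morphism of simply connected varieties, and let $F$ be its homotopy fibre. The groups $\pi_i(F)$, $i\geq 1$, are effective Nori motives, and all maps in the long exact sequence
\[
\cdots\to\pi_n(F)\to\pi_n(X)\to\pi_n(Y)\to\pi_{n-1}(F)\to\cdots
\]
are motivic.
\end{proposition}

\begin{proof}
The space $F$ is nilpotent of finite type. Let $Z$ be the cosimplicial variety with $Z^q=X\times Y^q$, whose cofaces are given by the graph of $f$, the diagonal of $Y$ and the base point of $Y$. Its totalization is $F$, and it is a model of $F$ by the Eilenberg--Moore theorem \cite{Re}. So $\pi_n(F)$ is a motive for $n\ge2$. We give $\pi_1(F)$ the structure of the cokernel of $\pi_2(X)\to\pi_2(Y)$.

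Likewise, $Y^{S^1}$ is an algebraic model of $\Omega Y$. The maps $Y^{S^1}\to Z\to X\to Y$ and Corollary \ref{unique} show that
\[
\pi_n(\Omega Y)\to\pi_n(F)\to\pi_n(X)\to\pi_n(Y)
\]
are motivic. It remains to show that $\pi_n(Y)\cong\pi_{n-1}(\Omega Y)$ is motivic for $n\ge3$.

We have $(Y^{S^1})^{S^{n-1}}=Y^{S^1\wedge S^{n-1}}$. The simplicial set $S^1\wedge S^{n-1}$ has dimension $n$, and its realization is a sphere. Collapsing everything except one nondegenerate $n$-simplex gives a simplicial map $S^1\wedge S^{n-1}\to S^n$ of degree $\pm1$. For large $t$ we obtain a motivic map
\[
P_t(Y)\to h_0^t\big((Y^{S^1})^{S^{n-1}}\big)\xrightarrow{\ \rho\ }\pi_{n-1}(\Omega Y)
\]
sending $\theta_t(\alpha)$ to $\pm\alpha$. Proposition \ref{universal} finishes the proof.
\end{proof}

\subsection{Varieties with arbitrary fundamental group}

The tower of motives $\{\Pi_r(X)\}$ is defined for every connected pointed variety. Let $\{\Z_jX\}$ be the Bousfield--Kan tower of $X(\C)$ with integer coefficients.

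\begin{proposition}
For every connected pointed variety $X$ and every $n\ge2$, the pro-group $\{\pi_n(\Z_jX)\}_j$ is isomorphic to the pro-group underlying $\{\Pi_r(X)\}_r$. If $H_1(X)=0$, then the homotopy group $\pi_n(X(\C)^+)$ of Quillen's plus construction is the effective Nori motive $\im(\Pi_s(X)\to\Pi_r(X))$, for $r$ large and $s$ large in terms of $r$.
\end{proposition}

\begin{proof}
The spaces $\Z_jX$ are nilpotent of finite type, and $X\to\{\Z_jX\}$ induces pro-isomorphisms on homology \cite[III.5, III.6]{BK}. By the K\"unneth theorem the same holds for all Cartesian powers. Since $\Tot_r$ is a finite limit, $\Pi_r(X)\to\{\Pi_r(\Z_jX)\}_j$ is a pro-isomorphism for each $r$. By Theorem \ref{stable}, $\pi_n(\Z_jX)\to\{\Pi_r(\Z_jX)\}_r$ is a pro-isomorphism for each $j$. Both towers in the statement are therefore isomorphic to the pro-group $\{\Pi_r(\Z_jX)\}_{r,j}$.

If $H_1(X)=0$, then $X(\C)\to X(\C)^+$ is a homology isomorphism to a simply connected space of finite type. Hence $\Pi_r(X)=\Pi_r(X(\C)^+)$ for all $r$, and Theorem \ref{stable} applies.
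\end{proof}

\subsection{Two remaining questions}

The integers $r$ and $s$ in Theorem \ref{top} depend on $X$, and our proof gives no bound for them. Podkorytov's result away from $2$ \cite{P1} has a bound depending only on $n$. It would be useful to know whether the same is true here for simply connected spaces.

Gartz's theorem also covers the rational Lie bracket. We have not proved that the integral Whitehead products are motivic. That statement involves the tensor structure of $\EHM(k)$, which was not used above.

\begin{thebibliography}{99}
\small

\bibitem{An} D.~W. Anderson, \emph{A generalization of the Eilenberg--Moore spectral sequence}, Bull. Amer. Math. Soc. 78 (1972).

\bibitem{AM} M. Artin and B. Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem{ABV} J. Ayoub and L. Barbieri-Viale, \emph{Nori 1-motives}, Math. Ann. 361 (2015).

\bibitem{BGH} C. Barwick, S. Glasman and P. Haine, \emph{Exodromy}, arXiv:1807.03281.

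\bibitem{BG} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{Ca} D. Carchedi, \emph{On the \'etale homotopy type of higher stacks}, Higher Structures 5 (2021).

\bibitem{Cu} M. Cushman, \emph{The motivic fundamental group}, PhD thesis, University of Chicago, 2000.

\bibitem{DG} P. Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{Dw} W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974).

\bibitem{Ga} K.~M. Gartz, \emph{A construction of a differential graded Lie algebra in the category of effective homological motives}, arXiv:math/0602287.

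\bibitem{Ha} R. Hain, \emph{The de Rham homotopy theory of complex algebraic varieties I}, $K$-Theory 1 (1987).

\bibitem{Ho} G. Horel, \emph{Binomial rings and homotopy theory}, arXiv:2211.02349.

\bibitem{HM} A. Huber and S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem{Iw} I. Iwanari, \emph{Motivic rational homotopy type}, Higher Structures 4 (2020).

\bibitem{Le} M. Levine, \emph{Mixed motives}, in Handbook of $K$-theory, Springer, 2005.

\bibitem{Lo} E. Looijenga, \emph{On the motivic description of truncated fundamental group rings}, arXiv:2403.03748.

\bibitem{DAG} J. Lurie, \emph{Derived algebraic geometry XIII: rational and $p$-adic homotopy theory}, 2011.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{Ma} M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001).

\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

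\bibitem{Mo} J. Morgan, \emph{The algebraic topology of smooth algebraic varieties}, Publ. Math. IH\'ES 48 (1978).

\bibitem{P1} S.~S. Podkorytov, \emph{An iterated sum formula for a spheroid's homotopy class modulo 2-torsion}, arXiv:math/0606528.

\bibitem{P2} S.~S. Podkorytov, \emph{On homotopy invariants of finite degree}, arXiv:1209.1952.

\bibitem{Re} D.~L. Rector, \emph{Steenrod operations in the Eilenberg--Moore spectral sequence}, Comment. Math. Helv. 45 (1970).

\bibitem{Sh} B. Shipley, \emph{Convergence of the homology spectral sequence of a cosimplicial space}, Amer. J. Math. 118 (1996).

\bibitem{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974).

\bibitem{Wo} Z. Wojtkowiak, \emph{Cosimplicial objects in algebraic geometry}, in Algebraic $K$-theory and algebraic topology, Kluwer, 1993.

\end{thebibliography}

\end{document}
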